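# Maximal complexity and uniform finite-precision bounds for smooth extended dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonanno and Collet defined a Kolmogorov complexity $K_\mu$ per unit time and volume for extended systems and proved that $\sup_\mu K_\mu=h_{\rm top}$. We consider reaction–diffusion systems on $\mathbb R^d$ with smooth nonlinearity, including the complex Ginzburg–Landau equation. We prove that the supremum is attained, that $K_\mu$ is upper semicontinuous in $\mu$, and that the complexity at precision $\epsilon$ converges to $K_\mu$ uniformly in $\mu$. For analytic nonlinearities the error is $O(\log|\log\epsilon|/|\log\epsilon|)$. These results follow from a bound on tail entropy per unit space-time volume, an infinite-volume counterpart of theorems of Yomdin, Newhouse, Buzzi and Binyamini–Novikov.

## 1. Introduction

### 1.1 Setting

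Logarithms are natural, and Kolmogorov complexity is measured in nats. Write $z=(t,x)\in\mathbb R^{1+d}$.

An *extended system* is a nonempty set $X$ of continuous maps $u:\mathbb R^{1+d}\to\mathbb R^m$ that is compact for locally uniform convergence and invariant under all translations $T_zu=u(z+\cdot)$. Let $\mathcal M(X)$ be the set of translation-invariant Borel probability measures on $X$, with the weak-\* topology. For $\mu\in\mathcal M(X)$, let $h_\mu$ be the Kolmogorov–Sinai entropy of the action of $\mathbb Z^{1+d}$.

The main examples are uniformly bounded sets of solutions, defined for all $t\in\mathbb R$, of
$$\partial_tu=D\Delta u+F(u),\qquad D+D^{\mathsf T}>0. \tag{1.1}$$
For the complex Ginzburg–Landau equation with $d\le2$, one can take all trajectories in the global attractor; see [CE2].

**Topological entropy.** For $Y\subset X$ and bounded $S\subset\mathbb R^{1+d}$, the *$S$-diameter* of $Y$ is $\sup_{u,v\in Y}\sup_S|u-v|$. Let $N(Y,S,\epsilon)$ be the least number of sets of $S$-diameter at most $\epsilon$ that cover $Y$. The topological entropy per unit time and volume of [CE2] is
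$$h_{\rm top}=\lim_{\epsilon\to0}h_{\rm top}(\epsilon),\qquad h_{\rm top}(\epsilon)=\lim_S\frac{\log N(X,S,\epsilon)}{|S|}.$$
Here $S$ runs over boxes whose shortest side tends to infinity. The limit exists and equals the infimum over all boxes. This holds for every nonnegative, monotone, subadditive, translation-invariant set function, as one sees by covering $S$ with translates of a fixed box.

**Complexity.** Let $\Lambda\subset\mathbb R^d$ be a box. An *$\epsilon$-cover* is a finite cover $\mathcal U=\{U_i\}$ of $X$ by balls
$$\Big\{u:\ \sup_{x\in\Lambda}|u(0,x)-c(x)|<\epsilon'\Big\},\qquad \epsilon'<\epsilon,$$
whose centres $c$ are bounded functions. Fix a time step $\tau>0$. Let $K(u,\tau,\mathcal U,n)$ be the least Kolmogorov complexity of a word $w_0\dots w_{n-1}$ with $T_{(j\tau,0)}u\in U_{w_j}$ for all $j<n$. Following [BC], put
$$K(u,\tau,\epsilon,\Lambda)=\inf_{\mathcal U}\limsup_{n\to\infty}\frac{K(u,\tau,\mathcal U,n)}n,$$
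$$K_\mu(\tau,\epsilon)=\lim_{L\to\infty}\frac1{L^d}\int K(u,\tau,\epsilon,[0,L)^d)\,d\mu,\qquad K_\mu=\lim_{\epsilon\to0}\frac{K_\mu(\tau,\epsilon)}\tau ,$$
with $L$ running over the integers. Section 7 shows that these limits exist in every dimension.

If centres are required to come from $X$, then $K(u,\tau,\epsilon,\Lambda)$ lies between our values at $\epsilon$ and $\epsilon/2$. This convention therefore affects neither $K_\mu$ nor the error bounds below.

### 1.2 Previous results

For $d=1$, in an axiomatic setting, Bonanno and Collet [BC] proved that $K_\mu$ exists, is independent of $\tau$, and satisfies
$$\sup_\mu K_\mu=h_{\rm top}.$$
They construct a different measure for each prescribed error. Their argument gives neither a maximizing measure nor an estimate for $K_\mu-K_\mu(\tau,\epsilon)/\tau$.

For (1.1), Collet and Eckmann [CE2] proved that $h_{\rm top}$ is finite; see also Zelik [Z], and Rougemont [Ro] for stochastic equations. The entropy vanishes for autonomous scalar equations on the line [S] and is positive for certain Ginzburg–Landau equations [TZ]. The equality of complexity and entropy is due to Brudno [Br] for a single map, and was extended to $\mathbb Z^d$ subshifts in [FT].

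Much more is known for maps of compact finite-dimensional manifolds.

- Using Yomdin's theory [Y], Newhouse [N] proved that $C^\infty$ maps have upper semicontinuous entropy, and hence measures of maximal entropy.
- Buzzi [Bu] bounded the tail entropy of $C^r$ maps by $O(1/r)$.
- Binyamini and Novikov [BN], building on [BLY], bounded the $\epsilon$-tail entropy of analytic maps by $O(\log|\log\epsilon|/|\log\epsilon|)$.
- Luo and Yang [LY] recently obtained entropy estimates and symbolic extensions for $C^{1,\alpha}$ maps, $\alpha\le1$, by counting small singular values of the linearized orbit operator.

These theorems do not apply to (1.1) on $\mathbb R^d$. The number of degrees of freedom in a window of side $L$ grows like $L^d$, and the scale below which Yomdin's estimates hold depends on the dimension. In the definition of $K_\mu$, however, $L\to\infty$ is taken before $\epsilon\to0$.

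### 1.3 New results

**Theorem 1.** Let $X$ be a nonempty, closed, translation-invariant set of solutions of (1.1) on $\mathbb R^{1+d}$, all bounded by $R$. Fix $\tau>0$ and put
$$\operatorname{err}(\epsilon)=\sup_{\mu\in\mathcal M(X)}\Big|K_\mu-\frac{K_\mu(\tau,\epsilon)}\tau\Big|.$$

**(a)** If $F\in C^\infty$, then $\operatorname{err}(\epsilon)\to0$ as $\epsilon\to0$, and $\mu\mapsto K_\mu$ is upper semicontinuous. There is an ergodic $\mu\in\mathcal M(X)$ with $K_\mu=h_{\rm top}$, and for $\mu$-almost every $u$,
$$\lim_{\epsilon\to0}\lim_{L\to\infty}\frac{K(u,\tau,\epsilon,[0,L)^d)}{\tau L^d}=h_{\rm top}.$$

**(b)** Suppose that $F$ is analytic or Gevrey, or more generally that $\sup_{|\xi|\le R}\|F^{(j)}(\xi)\|\le e^{c_0j^2\log j}$ for some $c_0$ and all $j\ge2$. Then, for small $\epsilon$,
$$\operatorname{err}(\epsilon)+h_{\rm top}-h_{\rm top}(\epsilon)\le C\,\frac{\log|\log\epsilon|}{|\log\epsilon|}.$$

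**(c)** If $F\in C^r$ for an integer $r\ge6$, then for every $\mu\in\mathcal M(X)$,
$$\limsup_{\epsilon\to0}\operatorname{err}(\epsilon)\le \frac Cr,\qquad \limsup_{\nu\to\mu}K_\nu\le K_\mu+\frac Cr .$$
In (c), $C$ depends only on $d,m,D,R$ and $\sup_{|\xi|\le R}\|F'(\xi)\|$.

The main estimate holds for a wider class of equations,
$$u=E*f(u). \tag{1.2}$$
Here $E$ is a matrix-valued kernel on $\mathbb R^{1+d}$ such that
$$E(t,x)=0\ \text{ for }t<0,\qquad \int\|E(z)\|e^{a|z|}dz<\infty\ \text{ for some }a>0. \tag{1.3}$$

A *cube* will mean a half-open cube with vertices in $\mathbb Z^{1+d}$. Let $N^*(Q;\delta\mid\epsilon)$ be the supremum of $N(Y,Q,\delta)$ over all $Y\subset X$ of $Q$-diameter at most $\epsilon$. Following Bowen [Bo] and Misiurewicz [M1], define the tail entropy by
$$h^*(\epsilon)=\sup_{\delta>0}\ \inf_{Q\text{ cube}}\frac{\log N^*(Q;\delta\mid\epsilon)}{|Q|}.$$

**Theorem 2.** Let $X$ be an extended system whose elements satisfy (1.2) and $|u|\le R$. Assume (1.3), and let $f\in C^r$ for an integer $r\ge6$. Let $b,M\ge1$ satisfy
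$$\|f'(\xi)\|\le b,\qquad \|f^{(j)}(\xi)\|\le j!\,M^j\qquad(|\xi|\le R,\ 2\le j\le r),$$
where the norms are those of the complex multilinear extensions. There are constants $C$ and $s_*$, depending only on $d,m,E,a,R,b$, such that
$$h^*(e^{-s})\le C\Big(\frac1r+\frac{\log s}s\Big)\qquad\text{whenever } s\ge\max(s_*,\,r,\,10\log M).$$

To my knowledge, both theorems are new even for the Ginzburg–Landau equation on the line. Along the way we show that $K_\mu=h_\mu$; that step is a routine adaptation of Brudno's theorem. Unlike [BC], we work with Kolmogorov complexity and the sup norm rather than with axioms, and we assume smoothness. Section 9 discusses the last assumption.

**Method.** We pass from precision $\epsilon$ to precision $\epsilon^2$ on cubes whose side is a power of $|\log\epsilon|$. Causality gives a determinant bound on the small singular values of the linearized equation. This idea appears for maps in [LY], and is related to the Craig–Simon bound on the density of states [CS].

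The main new step is nonlinear. A Lyapunov–Schmidt reduction and Milnor's bound show that, up to a summable error, only singular values below $\epsilon^{r/4}$ contribute to the covering number. This produces the factor $1/r$. A comparison between cubes of different sizes then lets us sum over all scales. No reparametrization lemma is used.

In Sections 2–6 we assume the hypotheses of Theorem 2, and $C$ denotes constants depending only on $d,m,E,a,R,b$.

## 2. Splitting the kernel

A *weight* is a function $\omega(z)=e^{-a\operatorname{dist}(z,S)}$ with $S\subset\mathbb R^{1+d}$ nonempty. This includes $\omega\equiv1$. Every weight satisfies $\omega(z)\le e^{a|z-z'|}\omega(z')$.

An integral operator $J$ has *size at most $\theta$* if its kernel satisfies $\|J(z,z')\|\le k(z-z')$ for some $k$ with $\int k(z)e^{a|z|}dz\le\theta$. Young's inequality then gives
$$\|\omega Jw\|_p\le\theta\|\omega w\|_p\qquad(p=2,\infty)$$
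for every weight. The size bound is preserved by taking adjoints and by setting part of the kernel to zero.

For $\ell$ the reciprocal of a positive integer, call the elementary boxes of the grid $\ell\mathbb Z^{1+d}$ *cells*. Let $\mathcal P$ denote averaging over cells.

**Lemma 2.1.** For a suitable $\ell$, convolution with $E$ equals $J_1\mathcal P+J_2$, where:

- $J_1$ is convolution with a bounded, compactly supported function that vanishes for $t<2\ell$;
- $J_2$ has size at most $1/(10b)$, and $J_2(z,z')=0$ for $t<t'$.

*Proof.* Choose $E_1\in C_c^1(\{t>0\})$ with $\int\|E-E_1\|e^{a|z|}dz\le1/(20b)$, and let $J_1$ be convolution with $E_1$. The kernel of $J_1\mathcal P$ at $(z,z')$ is the average of $E_1(z-\cdot)$ over the cell of $z'$. So the kernel of $J_1-J_1\mathcal P$ is $O(\ell)$ and vanishes for $z-z'$ outside a fixed compact set. All the assertions hold for small $\ell$. ∎

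Fix this splitting. We need a crude covering bound, obtained by the halving argument of [CE1].

**Lemma 2.2.** For $s\ge1$, we have $\log N(X,[0,1)^{1+d},e^{-s})\le Cs^{d+2}$.

*Proof.* Let $\omega$ be the weight of $[0,1)^{1+d}$. Put $\|w\|_\omega=\|\omega w\|_\infty$ and $\Psi u=\mathcal Pf(u)$. For $u,v\in X$,
$$u-v=J_1(\Psi u-\Psi v)+J_2(f(u)-f(v)).$$
The last term has norm at most $\frac1{10}\|u-v\|_\omega$. Hence, for some constant $C_1$,
$$C_1^{-1}\|u-v\|_\omega\le\|\Psi u-\Psi v\|_\omega\le C_1\|u-v\|_\omega .$$
The middle term equals $\sup_c\omega_c|\Psi_cu-\Psi_cv|$. Here $c$ runs over the cells, $\omega_c=\sup_c\omega$, and $\Psi_cu$ is the value of $\Psi u$ on $c$.

Let $Y\subset X$ have $\|\cdot\|_\omega$-diameter at most $\eta$. All but $C(1+\log^+(1/\eta))^{d+1}$ cells satisfy $2Rb\,\omega_c\le\eta/(2C_1)$. For each remaining cell, the set $\omega_c\Psi_c(Y)\subset\mathbb R^m$ has diameter at most $C_1\eta$. Cut it into at most $C$ pieces of diameter at most $\eta/(2C_1)$.

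This splits $Y$ into at most $\exp\big(C(1+\log^+(1/\eta))^{d+1}\big)$ sets of diameter at most $\eta/2$. Start from $\eta=2R$ and repeat $O(s)$ times. ∎

## 3. The linearized equation

For a cube $Q$ and $u\in X$, define operators on $L^2(Q;\mathbb R^m)$ by
$$E_Qw=1_Q\,E*(1_Qw),\qquad A_{Q,u}w=w-E_Q(f'(u)w).$$
Write $A=A_{Q,u}$. By Lemma 2.1, $A=I-V_1-V_2$, where
$$V_1=1_QJ_1\mathcal Pf'(u)1_Q,\qquad V_2=1_QJ_2f'(u)1_Q.$$
The operator $V_2$ has size at most $1/10$. The operator $V_1$ has size at most $C$ and rank at most $C|Q|$. Both $V_1$ and $V_1^*$ map $L^2$ to $L^\infty$ with norm at most $C$.

For $0<\sigma\le1/2$, let $n_Q(u,\sigma)$ be the dimension of the spectral subspace of $A^*A$ for $[0,\sigma^2]$. Equivalently, it is the largest dimension of a subspace on which $\|Aw\|_2\le\sigma\|w\|_2$. Such a subspace meets $\ker V_1$ only in $0$, so $n_Q(u,\sigma)\le C|Q|$.

**Lemma 3.1.** For every cube $Q$ and every $u\in X$,
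$$\int_1^\infty n_Q(u,e^{-\theta})\,d\theta\le C|Q|.$$
In particular, $n_Q(u,e^{-\theta})\le C|Q|/\theta$ for $\theta\ge2$.

*Proof.* Write $A=(I-V_2)(I-U)$ with $U=(I-V_2)^{-1}V_1$. Then $\|U\|\le C$ and $\operatorname{rank}U\le C|Q|$.

If $w$ vanishes for $t<t_0$, then so does $V_2w$, and $V_1w$ vanishes for $t<t_0+\ell$. By the Neumann series, $Uw$ vanishes for $t<t_0+\ell$. Thus $U$ is nilpotent.

The space $\operatorname{ran}U+\operatorname{ran}U^*$ is $U$-invariant and has dimension at most $C|Q|$. On its orthogonal complement, $U=0$. On the space itself, $\det(I-U)=1$, so the singular values $\sigma_i$ of $I-U$ there satisfy
$$\sum_i\log^+(1/\sigma_i)=\sum_i\log^+\sigma_i\le C|Q|.$$

Since $\|Aw\|_2\ge\frac9{10}\|(I-U)w\|_2$, we have $n_Q(u,e^{-\theta})\le\#\{i:\sigma_i\le e^{1-\theta}\}$ for $\theta>1$. Integrating gives the first assertion. The second follows because the integrand is nonincreasing. ∎

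**Lemma 3.2.** There is a constant $\sigma_0>0$ with the following property. If a cube $Q$ is tiled by cubes $Q'$ of side $L$, then for all $u\in X$ and $0<\sigma\le\sigma_0$,
$$\sum_{Q'}n_{Q'}(u,\sigma)\le n_Q(u,\sqrt\sigma)+C|Q|\,\frac{\log(1/\sigma)}L .$$

*Proof.* A tilde will indicate that a kernel has been set to zero on pairs of points in different tiles. Thus
$$\tilde A=\bigoplus_{Q'}A_{Q',u}=I-\tilde J_1\mathcal Pf'(u)-\tilde V_2,$$
because every cell of $Q$ lies in one tile. There is a subspace of dimension $\sum_{Q'}n_{Q'}(u,\sigma)$ on which $\|\tilde Av\|_2\le\sigma\|v\|_2$.

Let $\omega$ be the weight of the union of the tile boundaries. On this subspace, impose $\mathcal P(f'(u)v)=0$ on every cell where $\sup\omega>\sigma$. These are at most $C|Q|\log(1/\sigma)/L$ linear conditions.

If $v$ satisfies them, then $\|\omega\mathcal P(f'(u)v)\|_2\le b\sigma\|v\|_2$. The identity $v=\tilde Av+\tilde J_1\mathcal P(f'(u)v)+\tilde V_2v$ gives
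$$\|\omega v\|_2\le C\sigma\|v\|_2+\tfrac1{10}\|\omega v\|_2 .$$
Hence $\|\omega v\|_2\le C\sigma\|v\|_2$.

If $z$ and $z'$ lie in different tiles, then $1\le e^{a|z-z'|}\omega(z')$. Therefore, pointwise,
$$|(A-\tilde A)v|\le b\,\big(\|E\|e^{a|\cdot|}\big)*(\omega|v|).$$
It follows that $\|Av\|_2\le C\sigma\|v\|_2\le\sqrt\sigma\|v\|_2$, provided $\sigma_0$ is small. ∎

We will treat the nonlinearity in $L^\infty$, so we also need sup-norm bounds.

**Lemma 3.3.** Let $0<\sigma\le1/2$. Let $H$ be the spectral subspace of $A^*A$ for $[0,\sigma^2]$, and let $\Pi$ be the orthogonal projection onto $H$. Then
$$\|y\|_\infty\le C|Q|^{1/2}\|y\|_2\qquad(y\in H),$$
and there is an operator $B$ such that
$$BA=I-\Pi,\qquad \Pi B=0,\qquad \|B\|_{L^\infty\to L^\infty}\le C|Q|/\sigma .$$

*Proof.* We have $A^*A=I-W_1-W_2$, where
$$W_1=V_1^*A+(I-V_2^*)V_1,\qquad W_2=V_2+V_2^*-V_2^*V_2 .$$
The operator $W_1$ maps $L^2$ to $L^\infty$ with norm at most $C$. The operator $W_2$ has norm at most $1/4$ on both $L^2$ and $L^\infty$. For $0\le\lambda\le1/4$, the Neumann series for $(I-\lambda-W_2)^{-1}$ converges in both spaces. So for $v\in L^2$,
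$$\|v\|_\infty\le2\|(A^*A-\lambda)v\|_\infty+C\|v\|_2 . \tag{3.1}$$

Apply (3.1) to an orthonormal basis of eigenfunctions of $H$. Since $\dim H\le C|Q|$, the Cauchy–Schwarz inequality gives the first assertion. Consequently $\|\Pi\|_{L^\infty\to L^\infty}\le C|Q|$.

Put $B=(A^*A|_{H^\perp})^{-1}(I-\Pi)A^*$. Then $BA=I-\Pi$ and $\Pi B=0$. Also $BB^*=(A^*A|_{H^\perp})^{-1}(I-\Pi)$, so $\|B\|_{L^2\to L^2}\le1/\sigma$. Finally, apply (3.1) with $\lambda=0$ to $v=Bw$, using $A^*ABw=(I-\Pi)A^*w$. ∎

## 4. Covering approximate zeros of a polynomial map

We use Milnor's bound [Mil]: a subset of $\mathbb R^N$ defined by polynomial equations of degree at most $e$ has at most $e(2e-1)^{N-1}$ connected components. The face-counting argument below comes from Vitushkin's theory of variations; see [YC].

**Lemma 4.1.** Let $n,q\ge1$ and $k\ge0$ be integers, let $\sigma>0$, and let $0<\varrho\le\delta\le1/2$. Let $G$ be a polynomial map of degree at most $q$ from $\mathbb R^n$ to a real Hilbert space. Suppose that every point $y$ of a set $Z\subset[-\frac12,\frac12]^n$ satisfies:

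1. $\|G'(y)\xi\|\ge\sigma|\xi|$ for all $\xi$ in some subspace of codimension at most $k$;
2. $\|G''\|\le\sigma/(2n\varrho)$ on the closed ball of radius $\varrho$ about $y$;
3. $\|G(y)\|\le\sigma\varrho/(4n)$.

Then $Z$ can be covered by at most $(160nq)^{n+1}\delta^{-k}$ sets of diameter at most $3n\delta$.

*Proof.* If $k\ge n$, use a grid of mesh $\delta$. Assume $k<n$ and put $\phi=\frac12\|G\|^2$. For $I\subset\{1,\dots,n\}$ with $|I|=n-k$, let
$$W_I=\{y:\ \partial_i\phi(y)=0\text{ for }i\in I,\quad \det(\partial_i\partial_j\phi(y))_{i,j\in I}\ne0\}.$$
This set is empty or is a $k$-dimensional submanifold.

*Step 1: every $y\in Z$ is within distance $\varrho$ of some $W_I$.*

Put $a_i=\partial_iG(y)$. Choose $I$ to maximize the volume spanned by $(a_i)_{i\in I}$. By condition 1, this volume is positive.

Fix $i\in I$, and let $\pi$ be the projection onto the orthogonal complement of the other $n-k-1$ chosen vectors. Maximality gives $\|\pi a_j\|\le\|\pi a_i\|$ for all $j$. The subspace in condition 1 contains a unit vector $\xi$ with $\pi G'(y)\xi=G'(y)\xi$. Hence $\sigma\le\sqrt n\,\|\pi a_i\|$. Since this holds for every $i\in I$,
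$$\|G'(y)\xi\|\ge\frac{\sigma}{\sqrt n}\max_i|\xi_i|\ge\kappa|\xi|\qquad(\xi\in\mathbb R^I),\qquad \kappa=\sigma/n .$$

For $\xi\in\mathbb R^I$ with $|\xi|=\varrho$, conditions 2 and 3 give
$$\|G(y+\xi)\|\ge\kappa\varrho-\tfrac14\kappa\varrho-\tfrac14\kappa\varrho>\|G(y)\|.$$
So $\phi$ attains its minimum over $\{y+\xi:\xi\in\mathbb R^I,\ |\xi|\le\varrho\}$ at an interior point $y_*$. There $\|G(y_*)\|\le\kappa\varrho/4$, and for $\xi\in\mathbb R^I$,
$$\phi''(y_*)[\xi,\xi]=\|G'(y_*)\xi\|^2+\langle G(y_*),G''(y_*)[\xi,\xi]\rangle\ge\Big(\frac{\kappa^2}4-\frac{\kappa^2}8\Big)|\xi|^2 .$$
Thus $y_*\in W_I\cap[-1,1]^n$.

*Step 2: covering $W_I\cap[-1,1]^n$.*

The projection of $W_I$ onto any $k+1$ coordinates has measure zero. We can therefore translate the grid $\delta\mathbb Z^n$ so that no grid plane of codimension greater than $k$ meets $W_I$.

For each closed grid box that meets $W_I\cap[-1,1]^n$, choose a face of least dimension that meets $W_I$. The box itself counts as a face. The relative boundary of the chosen face misses $W_I$. So its relative interior contains a whole component of $W_I\cap P$, where $P$ is its affine hull.

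The plane $P$ has codimension at most $k$ and meets $[-2,2]^n$. There are at most $2^n(5/\delta)^k$ such planes. Adjoining a variable $\lambda$ with $\lambda\det(\partial_i\partial_j\phi)_{i,j\in I}=1$ identifies $W_I\cap P$ with an algebraic subset of $\mathbb R^{n+1}$ defined in degree at most $2nq$. It has at most $(4nq)^{n+1}$ components.

Each face belongs to at most $2^n$ boxes, and there are at most $2^n$ choices of $I$. The total number of boxes is therefore at most $40^n(4nq)^{n+1}\delta^{-k}$. By Step 1, their $\varrho$-neighbourhoods cover $Z$. Each has diameter at most $(\sqrt n+2)\delta\le3n\delta$. ∎

## 5. From precision $\epsilon$ to precision $\epsilon^2$

**Proposition 5.1.** Let $s\ge\max(s_*,r,10\log M)$, where $s_*$ is a sufficiently large constant, and put $\epsilon=e^{-s}$. Let $Q$ be a cube of side $L\in[s^{2d+7},2s^{2d+7}]$, and let $k\ge0$ be an integer. Suppose that $Y\subset X$ has $Q$-diameter at most $\epsilon$ and that $n_Q(u,\epsilon^{r/4})\le k$ for all $u\in Y$. Then
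$$\log N(Y,Q,\epsilon^2)\le C|Q|\,\frac{\log s}s+3ks .$$

*Proof.* Write $x\lesssim y$ for $x\le s^Cy$. In particular, $|Q|\lesssim1$ and $r\lesssim1$. We take $s_*$ so large that each of the finitely many factors $s^C$ below is at most $\epsilon^{-1/20}$.

*Step 1: fixing the input from outside $Q$.*

The points outside $Q$ within distance $rs/a$ of $Q$ are covered by $Cs^2L^d$ unit cubes. By Lemma 2.2, we can split $Y$ into at most
$$\exp\big(Cs^2L^d(rs)^{d+2}\big)\le\exp(C|Q|/s)$$
sets of diameter at most $\epsilon^r$ on this collar. It suffices to treat one such nonempty set, which we again call $Y$.

Fix $u_0\in Y$, and put $v_u=(u-u_0)|_Q$ for $u\in Y$. Then $\|v_u\|_\infty\le\epsilon$. By (1.3), the integral of $\|E\|$ over $|z|\ge rs/a$ is at most $C\epsilon^r$. Hence (1.2) gives
$$\|v_u-E_Q(f(u)-f(u_0))\|_\infty\le C\epsilon^r . \tag{5.1}$$

*Step 2: a polynomial equation.*

Put $A=A_{Q,u_0}$. For $v\in L^\infty(Q;\mathbb C^m)$, define
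$$\mathcal N(v)=E_Q\sum_{j=2}^{r-1}\frac{f^{(j)}(u_0)[v,\dots,v]}{j!},\qquad \Phi(v)=Av-\mathcal N(v).$$
The derivative $\mathcal N'(v)$ is multiplication by a matrix function followed by $E_Q$, so it also acts on $L^2$.

Since $M\le\epsilon^{-0.1}$, we have $\sum_{j\ge2}j^2(M\epsilon^{0.5})^{j-2}\le C$. Therefore, on the ball $\|v\|_\infty\le\epsilon^{0.5}$,
$$\|\mathcal N'(v)-\mathcal N'(\tilde v)\|\le C\epsilon^{-0.2}\|v-\tilde v\|_\infty,\qquad \|\mathcal N'(v)\|\le C\epsilon^{0.3}. \tag{5.2}$$
These bounds hold for the operator norms on both $L^2$ and $L^\infty$.

For $u\in Y$, Taylor's formula and (5.1) give
$$\|\Phi(v_u)\|_\infty\lesssim\epsilon^{0.9r},\qquad \|\Phi'(v_u)-A_{Q,u}\|_{L^2\to L^2}\lesssim\epsilon^{0.9r-1}. \tag{5.3}$$

*Step 3: reduction to $O(|Q|/s)$ variables.*

Take $H,\Pi,B$ from Lemma 3.3 with threshold $\epsilon^{0.1}$. By Lemmas 3.1 and 3.3,
$$n:=\dim H\le C|Q|/s,\qquad \|B\|_{L^\infty\to L^\infty}\lesssim\epsilon^{-0.1}. \tag{5.4}$$
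Write $|y|$ for the $L^2$ norm on $H$ and on its complexification. Then $\|y\|_\infty\lesssim|y|$.

By (5.2) and (5.4), the map $B\mathcal N$ is $\frac12$-Lipschitz on the ball $\|v\|_\infty\le\epsilon^{0.5}$, and it vanishes at $0$. So for complex $y$ with $|y|\le\epsilon^{0.6}$, the equation
$$g(y)=y+B\mathcal N(g(y))$$
has a unique solution in that ball. The map $g$ is a uniform limit of polynomial Picard iterates. It is therefore holomorphic, and it is real for real $y$. It satisfies $\|g(y)\|_\infty\lesssim|y|$ and $\Pi g(y)=y$.

Let $\gamma$ be the Taylor polynomial of $g$ at $0$ of degree $5r$, and put $G=\Phi\circ\gamma$. Then $\deg G\le5r^2$ and $\Pi\gamma(y)=y$.

By Cauchy's estimate, the homogeneous term of degree $j$ of $g$ has norm at most $\epsilon^{0.5}(|y|/\epsilon^{0.6})^j$. Hence, for complex $|y|\le\epsilon^{0.8}$,
$$\|g(y)-\gamma(y)\|_\infty\le\epsilon^r,\qquad \|\gamma(y)\|_\infty+\|G(y)\|_2\lesssim\epsilon^{0.8}.$$
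A second application of Cauchy's estimate gives, for $|y|\le\epsilon^{0.9}$,
$$\|\gamma'(y)\|_{H\to L^\infty}\lesssim1,\qquad \|G''(y)\|_{H\times H\to L^2}\lesssim\epsilon^{-0.8}. \tag{5.5}$$

For $u\in Y$, put $y_u=\Pi v_u$, so that $|y_u|\lesssim\epsilon$. Since $BA=I-\Pi$,
$$v_u=y_u+B\mathcal N(v_u)+B\Phi(v_u).$$
Comparison with the equation for $g(y_u)$ gives $\|v_u-g(y_u)\|_\infty\le2\|B\Phi(v_u)\|_\infty$. Thus
$$\|v_u-\gamma(y_u)\|_\infty\lesssim\epsilon^{0.9r-0.1}. \tag{5.6}$$
If $n=0$, this already shows that $Y$ has $Q$-diameter at most $\epsilon^2$. Assume from now on that $n\ge1$.

*Step 4: counting.*

By (5.2), (5.3) and (5.6),
$$\|G(y_u)\|_2\lesssim\epsilon^{0.9r-0.1},\qquad \|\Phi'(\gamma(y_u))-A_{Q,u}\|_{L^2\to L^2}\lesssim\epsilon^{0.9r-1}. \tag{5.7}$$
Identify $H$ isometrically with $\mathbb R^n$. We apply Lemma 4.1 to $Z=\{y_u:u\in Y\}$ with
$$q=5r^2,\qquad \sigma=\tfrac12\epsilon^{r/4},\qquad \varrho=\epsilon^{r/2},\qquad \delta=\epsilon^3.$$
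Since $r\ge6$, we have $\varrho\le\delta$. The three conditions hold for the following reasons.

1. By hypothesis, $\|A_{Q,u}w\|_2\ge\epsilon^{r/4}\|w\|_2$ on a subspace of codimension at most $k$. By (5.7), $\|\Phi'(\gamma(y_u))w\|_2\ge\sigma\|w\|_2$ on that subspace. Its preimage under $\gamma'(y_u)$ has codimension at most $k$ in $H$. Finally, $\|\gamma'(y_u)\xi\|_2\ge|\xi|$, because $\Pi\gamma'(y_u)\xi=\xi$.
2. We have $\sigma/(2n\varrho)\ge\epsilon^{-1.5}/(4n)$, which exceeds the bound for $G''$ in (5.5).
3. We have $\sigma\varrho/(4n)=\epsilon^{0.75r}/(8n)$. This exceeds the bound for $G(y_u)$ in (5.7), because $0.9r-0.1\ge0.75r+0.8$.

If $y_u$ and $y_{\tilde u}$ lie in the same set of the resulting cover, then (5.5) and (5.6) give $\sup_Q|u-\tilde u|\lesssim\epsilon^3$. Hence $\sup_Q|u-\tilde u|\le\epsilon^2$. By (5.4), the logarithm of the number of sets is at most
$$(n+1)\log(800nr^2)+3ks\le C|Q|\frac{\log s}s+3ks .\qquad∎$$

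## 6. Proof of Theorem 2

For $j\ge0$, put
$$s_j=2^js,\qquad \epsilon_j=e^{-s_j},\qquad L_j=2^{(2d+7)j}\lceil s^{2d+7}\rceil .$$
Then $\epsilon_{j+1}=\epsilon_j^2$, each $L_j$ divides $L_{j+1}$, and Proposition 5.1 applies with parameter $s_j$ to cubes of side $L_j$.

Given $\delta>0$, choose $J$ with $\epsilon_{J+1}\le\delta$. Let $Q$ be a cube of side $L_J$, and for $j\le J$ let $\mathcal Q_j$ be its tiling by cubes of side $L_j$.

Define the *type* of $u\in X$ to be the array
$$k_{j,Q'}=n_{Q'}(u,\epsilon_j^{r/4})\qquad(0\le j\le J,\ Q'\in\mathcal Q_j).$$
Each entry is an integer between $0$ and $C|Q'|$. So the logarithm of the number of types is at most
$$\sum_j|Q|\,L_j^{-d-1}\log(CL_j^{d+1})\le C|Q|/s . \tag{6.1}$$

By Lemma 3.2, the type of $u$ satisfies
$$s_j\sum_{Q'\in\mathcal Q_j}k_{j,Q'}\le s_j\,n_Q(u,e^{-rs_j/8})+C|Q|\frac{rs_j^2}{L_j}\le\frac{16}r\int_{rs_j/16}^{rs_j/8}n_Q(u,e^{-\theta})\,d\theta+\frac{C|Q|}{s_j}.$$
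The intervals of integration lie in $[1,\infty)$ and have disjoint interiors. Lemma 3.1 therefore gives a bound independent of $J$:
$$\sum_{j\le J}s_j\sum_{Q'\in\mathcal Q_j}k_{j,Q'}\le C|Q|\Big(\frac1r+\frac1s\Big). \tag{6.2}$$

Now let $Y$ have $Q$-diameter at most $\epsilon_0$, and split it according to type. Consider any set of fixed type and of $Q$-diameter at most $\epsilon_j$. Apply Proposition 5.1 on each tile of $\mathcal Q_j$ and intersect the covers. This splits the set into at most
$$\exp\Big(C|Q|\frac{\log s_j}{s_j}+3s_j\sum_{Q'\in\mathcal Q_j}k_{j,Q'}\Big)$$
subsets of $Q$-diameter at most $\epsilon_{j+1}$.

Do this successively for $j=0,\dots,J$. Since $\sum_j(\log s_j)/s_j\le C(\log s)/s$, the bounds (6.1) and (6.2) yield
$$\log N^*(Q;\delta\mid e^{-s})\le C|Q|\Big(\frac1r+\frac{\log s}s\Big).$$
As $\delta$ was arbitrary, Theorem 2 follows. ∎

## 7. Complexity and entropy

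In this section, $X$ is any extended system satisfying the following form of hypothesis (A3) of [BC].

**(L)** For each $\tau>0$ there is $\Gamma\ge1$ with this property. For each $\epsilon>0$ there is $\rho$ such that, if $u,v\in X$ and $|u(0,x)-v(0,x)|\le\epsilon$ for $|x|\le\rho$, then $|u(t,0)-v(t,0)|\le\Gamma\epsilon$ for $0\le t\le\tau$.

For $\mu\in\mathcal M(X)$, let $H_\mu(S,\epsilon)$ be the infimum of the Shannon entropies of finite Borel partitions whose atoms have $S$-diameter at most $\epsilon$. This is monotone, subadditive and translation-invariant in $S$. So, over boxes, we can define
$$h_\mu(\epsilon)=\lim_S\frac{H_\mu(S,\epsilon)}{|S|}=\inf_S\frac{H_\mu(S,\epsilon)}{|S|}.$$

We use two published results.

- **Brudno [Br].** For a stationary ergodic process on a finite alphabet, the upper Kolmogorov complexity per symbol equals the entropy almost surely. By ergodic decomposition, its expectation equals the entropy for every stationary process.
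- **Akcoglu–Krengel [AK].** If a nonnegative, integrable, stationary process indexed by integer boxes is subadditive over partitions into boxes, then its value on $[0,L)^d$ divided by $L^d$ converges almost surely.

**Proposition 7.1.** For every $\mu\in\mathcal M(X)$, the limit $K_\mu(\tau,\epsilon)$ exists, and
$$h_\mu(2\Gamma\epsilon)\le\frac{K_\mu(\tau,\epsilon)}\tau\le h_\mu=\lim_{\delta\to0}h_\mu(\delta). \tag{7.1}$$
Hence $K_\mu=h_\mu$. If $\mu$ is ergodic, then for $\mu$-almost every $u$,
$$\lim_{\epsilon\to0}\lim_{L\to\infty}\frac{K(u,\tau,\epsilon,[0,L)^d)}{\tau L^d}=h_\mu. \tag{7.2}$$

*Proof.* *Existence.* By equicontinuity, after slightly enlarging the radii we may use rational radii and take centres from a countable family of step functions. So $K(\cdot,\tau,\epsilon,\Lambda)$ is Borel. It is bounded, by compactness of $X$.

It is also subadditive over partitions of $\Lambda$ into boxes. Indeed, centres on disjoint boxes can be joined, and the complexity of a pair of words of length $n$ is at most the sum of their complexities plus $O(\log n)$. By [AK], the inner limit in (7.2) exists almost everywhere. Bounded convergence gives the existence of $K_\mu(\tau,\epsilon)$.

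*Entropy.* Let $\mathbb L=\tau\mathbb Z\times\mathbb Z^d$, and let $h_\mu(\mathbb L)$ be the entropy of its action. If a partition $\alpha$ has diameter at most $\delta$ on $[0,\tau)\times[0,1)^d$, then joining its translates gives $\tau h_\mu(\delta)\le h_\mu(\mathbb L,\alpha)$.

Conversely, let $\alpha$ be any finite Borel partition. Choose compact subsets of its atoms with total measure at least $1-\eta$. There are a box $S_0$ and a number $\delta>0$ such that elements of different compact sets differ by more than $\delta$ somewhere on $S_0$.

Suppose that $\beta$ has $S$-diameter at most $\delta$, and that $z\in\mathbb L$ satisfies $z+S_0\subset S$. Then the $\beta$-atom of $u$ determines the $\alpha$-atom of $T_zu$ outside a set of measure at most $\eta$. Fano's inequality gives $H_\mu(T_z^{-1}\alpha\mid\beta)\le\eta'$, where $\eta'\to0$ as $\eta\to0$. Summing over $z$ and letting $S$ grow, we get $h_\mu(\mathbb L,\alpha)\le\tau h_\mu(\delta)+\eta'$.

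Thus $h_\mu(\mathbb L)=\tau\lim_{\delta\to0}h_\mu(\delta)$. The case $\tau=1$ is the equality in (7.1). It follows that $h_\mu(\mathbb L)=\tau h_\mu$ for all $\tau$.

*Upper bound.* Let $\alpha$ have diameter at most $\epsilon/2$ on $\{0\}\times[0,1)^d$. Put $\Lambda=[0,L)^d$, and let $\alpha_L$ be the join of the partitions $T_{(0,x)}^{-1}\alpha$ for $x\in\Lambda\cap\mathbb Z^d$. Enclose each atom of $\alpha_L$ in a ball of radius $3\epsilon/4$. This gives an $\epsilon$-cover for which the $\alpha_L$-itinerary is an admissible word. By Brudno's theorem,
$$\int K(u,\tau,\epsilon,\Lambda)\,d\mu\le h_\mu(T_{(\tau,0)},\alpha_L)\le\frac1LH_\mu\Big(\bigvee_{0\le j<L}T_{(j\tau,0)}^{-1}\alpha_L\Big).$$
After division by $L^d$, the right side tends to $h_\mu(\mathbb L,\alpha)\le\tau h_\mu$.

*Lower bound.* Fix an $\epsilon$-cover $\mathcal U$ for $\Lambda$. Partition $X$ according to the lexicographically first word attaining $K(u,\tau,\mathcal U,n)$, and call this partition $\beta_n$. The complexity takes $O(n)$ values, and at most $2^j$ words have complexity $j$ bits. Conditioning on its value gives
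$$H_\mu(\beta_n)\le\int K(u,\tau,\mathcal U,n)\,d\mu+O(\log n).$$
By (L), $\beta_n$ has diameter at most $2\Gamma\epsilon$ on $[0,n\tau)\times[p,L-p)^d$, where $p$ does not depend on $n$, $L$ or $\mathcal U$. For $L>2p$, the reverse Fatou lemma yields
$$\int\limsup_n\frac{K(u,\tau,\mathcal U,n)}n\,d\mu\ge\tau(L-2p)^d\,h_\mu(2\Gamma\epsilon). \tag{7.3}$$

Enumerate the countable family of covers described above, and let $\mathcal U_i$ be the union of the first $i$ of them. The integrands in (7.3) for $\mathcal U_i$ decrease to $K(u,\tau,\epsilon,\Lambda)$. So (7.3) also holds with this integrand. Dividing by $L^d$ and letting $L\to\infty$ completes the proof of (7.1).

*The almost sure statement.* Let $k(u)\in[0,\infty]$ be the left side of (7.2). It exists almost everywhere by monotonicity in $\epsilon$, and $\int k\,d\mu=h_\mu$ by monotone convergence.

Let $z=(t,x)$ with $0\le t\le\tau$, and let $\mathcal U$ be an $\epsilon$-cover for $\Lambda$. By (L), the sets $T_zU$, $U\in\mathcal U$, have diameter at most $2\Gamma\epsilon$ on $\{0\}\times[p,L-p)^d$, for some integer $p$ independent of $L$ and $\mathcal U$. Enclosing them in balls and using subadditivity for the boundary layer, we obtain
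$$K(T_zu,\tau,3\Gamma\epsilon,\Lambda)\le K(u,\tau,\epsilon,\Lambda)+O(L^{d-1}).$$
Hence $k\circ T_z\le k$ almost everywhere. The two functions have the same distribution, so they are equal almost everywhere. Such $z$ generate $\mathbb R^{1+d}$, so $k$ is almost surely constant when $\mu$ is ergodic. ∎

## 8. Proof of Theorem 1

**The equation.** The kernel $p_t$ of $e^{tD\Delta}$ satisfies $\|p_t(x)\|\le Ct^{-d/2}e^{-c|x|^2/t}$. So for some $\lambda\ge0$,
$$\int\|p_t(x)\|e^{|x|}dx\le Ce^{\lambda t}. \tag{8.1}$$
Put
$$E(t,x)=1_{t>0}\,e^{-(\lambda+2)t}p_t(x),\qquad f(\xi)=F(\xi)+(\lambda+2)\xi.$$
Then (1.3) holds with $a=1$. Letting the initial time tend to $-\infty$ in Duhamel's formula shows that every $u\in X$ satisfies (1.2).

Translation is continuous in $L^1$, so (1.2) implies that $X$ is equicontinuous. Hence $X$ is compact.

Duhamel's formula, (8.1) and Gronwall's inequality give, for $u,v\in X$ and $0\le t\le\tau$,
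$$\sup_xe^{-|x|}|u(t,x)-v(t,x)|\le\Gamma\sup_xe^{-|x|}|u(0,x)-v(0,x)|.$$
This proves (L) with $\rho=\log^+(2R/\epsilon)$. Thus Theorem 2 and Proposition 7.1 both apply.

**Tail entropy.** In case (c), Theorem 2 gives $\limsup_{\epsilon\to0}h^*(\epsilon)\le C/r$. In case (a), this holds for every $r$ with the same $C$, so $h^*(\epsilon)\to0$.

In case (b), we can take $\log M=c_1r\log r$, with $c_1\ge1$ independent of $r$. For large $s$, the choice $r=\lfloor s/(10c_1\log s)\rfloor$ is admissible in Theorem 2. It gives
$$h^*(e^{-s})\le C'\,\frac{\log s}s.$$

**Error bounds.** The following deductions adapt those of [Bo, M1]. Refining each atom of a partition gives
$$H_\mu(Q,\delta)\le H_\mu(Q,\epsilon)+\log N^*(Q;\delta\mid\epsilon).$$
The same inequality holds with $\log N(X,Q,\cdot)$ in place of $H_\mu(Q,\cdot)$. Moreover, $N^*$ is submultiplicative over tilings. Let $Q$ run through large cubes tiled by translates of a fixed cube, take the infimum over the fixed cube, and let $\delta\to0$. We obtain
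$$h_\mu\le h_\mu(\epsilon)+h^*(\epsilon),\qquad h_{\rm top}\le h_{\rm top}(\epsilon)+h^*(\epsilon). \tag{8.2}$$
In particular, these entropies are finite. By (7.1) and (8.2),
$$\operatorname{err}(\epsilon)\le h^*(2\Gamma\epsilon).$$
This proves all the error bounds in (a), (b) and (c).

**Semicontinuity.** Fix $\mu$. Choose a finite partition $\alpha$ with $\mu$-null boundaries and diameter at most $\epsilon$ on $[0,1)^{1+d}$. For a cube $Q$, let $\alpha^Q=\bigvee_{z\in Q\cap\mathbb Z^{1+d}}T_z^{-1}\alpha$. By (8.2), every $\nu\in\mathcal M(X)$ satisfies
$$K_\nu=h_\nu\le\frac{H_\nu(\alpha^Q)}{|Q|}+h^*(\epsilon).$$
The right side is continuous at $\nu=\mu$. Letting $\nu\to\mu$ and then letting $Q$ grow gives
$$\limsup_{\nu\to\mu}K_\nu\le K_\mu+h^*(\epsilon).$$
This proves the semicontinuity statements in (a) and (c).

**Attainment.** The number $h_{\rm top}$ is the topological entropy of the $\mathbb Z^{1+d}$-action on $X$. By the variational principle [M2], it is the supremum of the entropies of $\mathbb Z^{1+d}$-invariant probability measures $\nu$.

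All translates $(T_z)_*\nu$ have the same entropy, and entropy commutes with averages of invariant measures. So
$$\int_{[0,1)^{1+d}}(T_z)_*\nu\,dz\in\mathcal M(X)$$
has the same entropy as $\nu$. Hence $\sup_{\mu\in\mathcal M(X)}K_\mu=h_{\rm top}$.

In case (a), $K_\mu=h_\mu$ is affine and upper semicontinuous on the compact convex set $\mathcal M(X)$. Its maximizers form a nonempty compact face. An extreme point of this face is ergodic, and (7.2) gives the almost sure statement. ∎

## 9. Lattices and the role of smoothness

Theorem 2 also holds on $\mathbb Z^{1+d}$ with counting measure, for kernels supported in $t\ge1$. In place of Lemma 2.1, take $\ell=1$, $\mathcal P=I$, and $J_1$ a finite truncation of $E$. Then $V_1$ still delays by one time step, and the rest of Sections 2–6 is unchanged.

By the argument of Section 8, a measure of maximal space-time entropy therefore exists on every nonempty compact invariant set of trajectories of a coupled map lattice
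$$u(t+1,x)=\sum_yc(x-y)f(u(t,y)),$$
provided that $f\in C^\infty$ and $c$ decays exponentially.

In this class, $C^\infty$ cannot be replaced by any finite $C^r$. For each finite $r$, Ruette [Ru] constructed a $C^r$ interval map $f$ with no measure of maximal entropy. Consider all trajectories, with values in the interval, of the uncoupled lattice $u(t+1,x)=f(u(t,x))$. The space-time entropy of an invariant measure is at most the entropy of its marginal at one site, with equality for product measures. So the supremum equals $h_{\rm top}(f)$ and is not attained.

I do not know whether such an example exists for (1.1) with $F\in C^r$, or whether the factor $\log|\log\epsilon|$ in Theorem 1(b) is needed for polynomial $F$.
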